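\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\hat}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Sets of synthesis for de Branges--Rovnyak spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
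A function in a de Branges--Rovnyak space can lie outside the closed span of its Taylor partial sums, even when polynomials are dense. We determine, up to changes of arbitrarily small upper Banach density, the Taylor spectra for which this never happens. They are the sets obtained from arithmetic progressions and a single irrational rotation. For example, the pathology is impossible on either of the sets $\{\lfloor n\sqrt2\rfloor\}$ and $\{\lfloor n\sqrt3\rfloor\}$, but it occurs on their union, on the primes, and on almost every set.
\end{abstract}

\keywords{De Branges--Rovnyak spaces, Taylor series, spectral synthesis, Smirnov class, Beatty sequences, multiple recurrence}

\maketitle

\section{Introduction}\label{S:intro}

Let $b$ be a non-extreme point of the unit ball of $H^\infty$. The de Branges--Rovnyak space $\cH(b)$ then contains the polynomials as a dense subspace \cite{Sa94}. For $f\in\cH(b)$, let $s_n(f)$ be the $n$-th Taylor partial sum, and call $\supp\hat f:=\{n:\hat f(n)\ne0\}$ the \emph{spectrum} of $f$. If any summability method is to recover $f$ in norm, then $f$ must belong to the closed span of the $s_n(f)$. Equivalently, $f$ must be a limit of polynomials that use only its own exponents.

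Particular summability methods were shown to fail in \cite{EFKMR16,MPR22b,MR18}. Recently Ransford \cite{Ra26} constructed a pair $b,f$ for which even this minimal requirement fails. The spectrum of his function lies in a specially built, very sparse set. Our aim is to find out which spectra can occur.

Call $S\subset\ZZ^+:=\{0,1,2,\dots\}$ \emph{pathological} if there are a non-extreme $b$ and a function $f\in\cH(b)$ with spectrum $S$ that lies outside the closed span of $\{s_n(f):n\ge0\}$. Otherwise call $S$ a \emph{set of synthesis}.

If $\cH(b)$ is replaced by an arbitrary Hilbert holomorphic function space with dense polynomials, then the sets of synthesis are just the finite and cofinite sets; see Mashreghi, Paris\'e and Ransford \cite[Theorem~3.1]{MPR22a} and \cite[Theorem~2.1]{Ra26}. For de Branges--Rovnyak spaces, the answer turns out to be arithmetic. By a \emph{rotation set} we mean a set
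\begin{equation}\label{E:rot}
\bigcup_{r=0}^{q-1}\{n\in\ZZ^+: n\equiv r \ (\mathrm{mod}\ q),\ n\alpha\in I_r\},
\end{equation}
where $\alpha$ is irrational, $q\ge1$, and each $I_r\subset\RR/\ZZ$ is a finite, possibly empty, union of non-degenerate arcs. Periodic sets are rotation sets, and so are the Beatty sequences $\{\lfloor n\beta\rfloor:n\ge0\}$, where $\beta>1$. The \emph{upper Banach density} of $E\subset\ZZ^+$ is
\[
d^*(E):=\limsup_{N\to\infty}\sup_{M\ge0}\frac{\#(E\cap[M,M+N))}{N}.
\]

\begin{theorem}\label{T:main}
\leavevmode
\begin{enumerate}[\normalfont(A)]
\item Every rotation set is a set of synthesis.
\item If $S$ is a set of synthesis and $\epsilon>0$, then $d^*(S\triangle S')<\epsilon$ for some rotation set $S'$.
\item If $S$ is a set of synthesis, then its intersection with each arithmetic progression is finite or has bounded gaps.
\end{enumerate}
\end{theorem}

Parts (A) and (B) give a complete classification up to small density.

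\begin{corollary}
The sets of synthesis and the rotation sets have the same closure in the pseudometric $d^*(S\triangle S')$.
\end{corollary}

Rotation sets themselves do not give an exact classification; see \S\ref{S:remarks}. Nevertheless the theorem decides many concrete cases.

\begin{corollary}\label{C:examples}
The following sets are pathological:
\begin{enumerate}[\normalfont(i)]
\item the primes, the squares, the squarefree numbers, the powers of $2$;
\item $\{n: n^2\sqrt2\bmod1\in[0,\frac12)\}$, and almost every subset of $\ZZ^+$ for fair coin tossing;
\item $\{\lfloor n\sqrt2\rfloor:n\ge0\}\cup\{\lfloor n\sqrt3\rfloor:n\ge0\}$.
\end{enumerate}
In particular, a union of two sets of synthesis may be pathological.
\end{corollary}

\begin{proof}
The sets in (i) have unbounded gaps. For the others, consider
\[
c_S(\theta):=\lim_{N\to\infty}\frac1N\sum_{n<N}1_S(n)e^{-2\pi in\theta}\qquad(\theta\in\RR/\ZZ).
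\]
The proof of (B) shows that, for a set of synthesis, these limits exist, vanish off $\QQ+\QQ\alpha$ for some $\alpha$, and satisfy $\sum_\theta|c_S(\theta)|^2=c_S(0)$. In (ii), the theorems of Weyl and of Wiener--Wintner give $c_S(0)=1/2$ and $c_S(\theta)=0$ for $\theta\ne0$. In (iii), equidistribution of $(n/\sqrt2,n/\sqrt3)$ shows that $c_S$ is non-zero at both $1/\sqrt2$ and $1/\sqrt3$.
\end{proof}

The example in \cite{Ra26} has the extra feature that $\sup_n\|z^n\|_{\cH(b)}<\infty$. We neither assume this in (A) nor claim it for our counterexamples. For the powers of $2$ it is in fact impossible (see \S\ref{S:remarks}).

Several ingredients have antecedents. The use of singular measures to produce pathologies in non-locally convex spaces spanned by characters goes back to de Leeuw \cite{dL76} and Shapiro \cite{Sh78}. Localization in the Bohr topology is familiar from the work of Meyer and of Godefroy on Riesz sets (see \cite{Go87}). Lemma~\ref{L:sampling} is a stationary relative of the estimates of Koosis and Pedersen for logarithmic sums \cite{Ko01,KP99}. Finally, the chain of overlapping variables with alternately ordered scales in \S\ref{S:rank} was suggested by the construction in \cite{Ra26}.

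After some background in \S\ref{S:background}, we eliminate $b$ from the problem in \S\ref{S:reduction}. Part (A) is proved in \S\ref{S:rotation}, part (C) in \S\ref{S:construct}, and part (B) in \S\S\ref{S:ap}--\ref{S:rank}.

\section{The Smirnov class and de Branges--Rovnyak spaces}\label{S:background}

Integrals over the unit circle $\TT$ are taken with respect to normalized Lebesgue measure, and $|E|$ is the measure of $E\subset\TT$. Let $\cL$ be the space of measurable functions $h$ on $\TT$ with
\[
\rho(h):=\int_\TT\log(1+|h|)<\infty.
\]
With the metric $\rho(h_1-h_2)$, it is a complete topological algebra.

We use the following standard facts about the Smirnov class $N^+$ (see \cite{Du70,Ya73}). It is a closed subalgebra of $\cL$, stable under division by outer functions, and $N^+\cap L^p=H^p$. The Taylor coefficients are continuous on $N^+$, and
\begin{equation}\label{E:submean}
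\log(1+|g(0)|)\le\rho(g)\qquad(g\in N^+).
\end{equation}
The dilations of $g\in N^+$ converge to $g$ in $\cL$, so $g$ is a limit of polynomials with spectrum in $\supp\hat g$. We put $N_0^+:=zN^+$.

A non-extreme $b$ has a Pythagorean mate $a$, the outer function with $a(0)>0$ and $|a|^2+|b|^2=1$ on $\TT$. The quotient $\phi:=b/a$ lies in $N^+$. Every $\phi\in N^+$ arises in this way, on taking $|a|^2=1/(1+|\phi|^2)$ and $b=a\phi$.

\begin{theorem}[\protect{\cite[\S IV-1]{Sa94}}]\label{T:Sarason}
A function $f\in H^2$ belongs to $\cH(b)$ if and only if there is $f^+\in H^2$ with $T_{\overline b}f=T_{\overline a}f^+$, that is, with
\[
b\overline f-a\overline{f^+}\in zH^2.
\]
In this case $f^+$ is unique, and $\|f\|_{\cH(b)}^2=\|f\|_2^2+\|f^+\|_2^2$.
\end{theorem}

Comparing coefficients gives $(z^n)^+=\sum_{j\le n}\overline{\hat\phi(n-j)}z^j$. Hence
\begin{equation}\label{E:plus}
\langle v,(z^n)^+\rangle_{H^2}=\hat{\phi v}(n)\qquad(v\in H^2,\ n\ge0).
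\end{equation}

\section{Reduction to a problem about products}\label{S:reduction}

\begin{theorem}\label{T:equiv}
For $S\subset\ZZ^+$, the following are equivalent.
\begin{enumerate}[\normalfont(i)]
\item $S$ is pathological.
\item For some non-extreme $b$, the polynomials with spectrum in $S$ are not dense in $\{f\in\cH(b):\supp\hat f\subset S\}$.
\item There exist $f\in H^2$, $g\in N^+$ and $U\in L^1$ such that
\[
\supp\hat f\subset S,\qquad \supp\hat g\cap S=\emptyset,\qquad \overline fg-U\in N_0^+,\qquad \int_\TT U\ne0.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Conversely, let $f$ be a non-approximable function as in (ii). Adding to it a norm-convergent series $\sum_{n\in S\setminus\supp\hat f}\epsilon_nz^n$ with $\epsilon_n>0$, we get a non-approximable function with spectrum exactly $S$.

(ii)$\Rightarrow$(iii): Choose $f\in\cH(b)\setminus\{0\}$ with spectrum in $S$ and orthogonal to $z^n$ for all $n\in S$. Put $g:=f+\phi f^+\in N^+$. By \eqref{E:plus}, we have $\hat g(n)=\langle f,z^n\rangle_{\cH(b)}=0$ for $n\in S$. Also
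\[
\overline fg=|f|^2+|f^+|^2+f^+(b\overline f-a\overline{f^+})/a,
\]
and the last term is in $N_0^+$. Take $U:=|f|^2+|f^+|^2$.

(iii)$\Rightarrow$(ii): Let $v\in H^2$ be outer with $|v|^2=1+|U|$, and let $b$ correspond to $\phi:=g/v$. Since $U/v\in L^2$, we can write $U/v=\overline w+k$, where $w\in H^2$ and $k\in zH^2$. Then
\[
b\overline f-a\overline w=a\bigl(k+(\overline fg-U)/v\bigr)\in N_0^+\cap L^2=zH^2.
\]
So $f\in\cH(b)$ and $f^+=w$. The functional $h\mapsto\langle v,h^+\rangle_{H^2}$ is continuous on $\cH(b)$, and by \eqref{E:plus} it vanishes at $z^n$ for $n\in S$. Its value at $f$ is $\int v\overline w=\int(U-kv)=\int U\ne0$.
\end{proof}

\section{Rotation sets}\label{S:rotation}

To show that (iii) is impossible for a rotation set, we shall average $\overline fg$ along the rotation. The difficulty is that $\cL$ is not locally convex, so averages of small functions need not be small. We prove that Gaussian averages are nonetheless well behaved on functions whose frequencies are suitably restricted.

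Fix an irrational $\alpha$ and $\epsilon\in(0,1)$. Let $\cP(\alpha,\epsilon)$ be the space of trigonometric polynomials all of whose frequencies $n$ satisfy $n\ne0$ and
\[
\theta_n:=n\alpha-\lfloor n\alpha\rfloor\in[0,1-\epsilon].
\]
Let $\cZ(\alpha,\epsilon)$ be its closure in $\cL$. For $N\ge1$, define
\[
A_Nh(z):=c_N\sum_{k\in\ZZ}e^{-k^2/N^2}h(e^{2\pi ik\alpha}z),
\]
where $c_N\asymp1/N$ is chosen so that $A_N1=1$. In this section, $C$ and $c$ denote positive constants depending at most on $\epsilon$.

\begin{theorem}\label{T:gauss}
If $h\in\cZ(\alpha,\epsilon)$ and $N\ge1$, then $A_N|h|\in\cL$ and
\[
\rho(A_Nh)\le C(1+\rho(h)).
\]
\end{theorem}

\subsection{A stationary entire function}

Let $h\in\cP(\alpha,\epsilon)$. Choose $(z,x)$ uniformly at random in $\TT\times[0,1)$, and set
\[
H(w):=\sum_n\hat h(n)z^ne^{2\pi i\theta_n(x+w)}.
\]
Then $H(k-x)=h(e^{2\pi ik\alpha}z)$ for $k\in\ZZ$. Translating $w$ by $s\in\RR$ amounts to applying the measure-preserving map
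\[
(z,x)\mapsto\bigl(e^{2\pi i\lfloor x+s\rfloor\alpha}z,\ x+s-\lfloor x+s\rfloor\bigr),
\]
so the law of $H$ is invariant under real translations. Let $u$ be the Poisson extension to the upper half-plane of the bounded function $\log^+|H|$ on $\RR$, and put $I:=\EE u(0)<\infty$.

Let $\sigma:=\pi(1-\epsilon)$ and $G(w):=e^{-i\sigma w}H(w)$. Then $G$ is bounded on $\RR$ and has exponential type at most $\sigma$. We claim that
\begin{equation}\label{E:major}
\log|G(t+iy)|\le\sigma Y+u(t+iY)\qquad(t\in\RR,\ Y\ge|y|).
\end{equation}
For $Y=|y|$, this is the usual Poisson majorization. For general $Y$, use that case on the line $\Im w=-(Y-y)/2$, and apply the Poisson majorization again in the half-plane above this line.

\begin{lemma}\label{L:telescope}
If $0<y_1<y_2<\cdots$ and $\lambda_{j+1}\ge2\lambda_j>0$ for $j\ge1$, then
\[
\sum_{j\ge1}\lambda_j\PP\bigl(u(iy_j)>\lambda_j\bigr)\le2I.
\]
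\end{lemma}

\begin{proof}
Put $y_0=\lambda_0=0$ and $\Phi_j:=\EE(u(iy_j)-\lambda_j)^+$, so that $\Phi_0=I$. Since $u(iy_j)$ is an average of the values $u(t+iy_{j-1})$, Jensen's inequality and stationarity give $\EE(u(iy_j)-\lambda_{j-1})^+\le\Phi_{j-1}$. Hence
\[
(\lambda_j-\lambda_{j-1})\PP(u(iy_j)>\lambda_j)\le\Phi_{j-1}-\Phi_j.
\]
Now sum over $j$, using $\lambda_j-\lambda_{j-1}\ge\lambda_j/2$.
\end{proof}

\subsection{A logarithmic sampling inequality}

The quantity $\rho(h)$ involves only the values of $H$ on $\ZZ-x$. We show next that it controls $I$.

\begin{lemma}\label{L:interp}
For each $\kappa>0$ there exist $\eta>0$ and $R_0\ge1$ with the following property. Let $R\ge R_0$, let $0<x<1$, and let $G$ be an entire function with
\begin{equation}\label{E:growth}
\log|G(w)|\le\sigma|\Im w|+\epsilon R\qquad(|\Re w|\le2R,\ |\Im w|\le R).
\end{equation}
If $|G|\le e^{\kappa R}$ at all but at most $\eta R$ points of $(\ZZ-x)\cap[-2R,2R]$, then $|G(0)|\le e^{2\kappa R}$.
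\end{lemma}

\begin{proof}
Choose $\eta$ with $\int_0^\eta\log(1+6/s)\,ds\le\kappa/2$. Put $s(w):=\sin\pi(w+x)$ and $B(w):=\prod_t(1-w/t)$, where $t$ runs over the exceptional points. We integrate
\[
\frac{s(0)B(w)}{w}\cdot\frac{G(w)e^{-\epsilon w^2/R}}{s(w)}
\]
around a rectangle surrounding $0$. Its horizontal sides lie on $\Im w=\pm R$, and its vertical sides pass through points of $\ZZ-x+\frac12$ of modulus between $R$ and $2R$. The residue at $0$ is $G(0)$, and the exceptional points are not poles.

Let $t_0$ be a point of $\ZZ-x$ nearest to $0$. Then $|s(0)|\le\min(1,\pi|t_0|)$, and the $j$-th nearest of the remaining points has modulus at least $j/2$. So, for $1/2\le|w|\le3R$,
\[
\Bigl|\frac{s(0)B(w)}{w}\Bigr|\le2(1+3\pi R)\prod_{1\le j\le\eta R}\Bigl(1+\frac{6R}{j}\Bigr)\le CRe^{\kappa R/2}.
\]
The same bound holds at $w=t_0$ if $t_0$ is not exceptional.

At a point $w=t+iy$ of the contour, $|s(w)|\ge e^{\pi|y|}/4$. The second factor therefore has modulus at most
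\[
4\exp\bigl(-\pi\epsilon|y|+\epsilon R+\epsilon(y^2-t^2)/R\bigr)\le4.
\]
The residue theorem gives $|G(0)|\le CR^2e^{3\kappa R/2}$, which is at most $e^{2\kappa R}$ for large $R$.
\end{proof}

\begin{lemma}\label{L:sampling}
$I\le C(1+\rho(h))$.
\end{lemma}

\begin{proof}
Take $Y=\max(|y|,\epsilon R/2\pi)$ in \eqref{E:major} and use Harnack's inequality. This gives $\delta>0$, depending only on $\epsilon$, such that $u(iR)\le\delta R$ implies \eqref{E:growth}.

Apply Lemma~\ref{L:interp} with $\kappa:=\delta/8$. There are at most $5R$ sample points, and, given $x$, the value of $|G|$ at each of them is distributed like $|h|$. By Markov's inequality, for $R\ge R_0$,
\[
\PP(u(0)>2\kappa R)\le\PP(u(iR)>\delta R)+\frac5\eta\bigl|\{\log^+|h|>\kappa R\}\bigr|.
\]
Summing over $R=R_0,2R_0,4R_0,\dots$ and using Lemma~\ref{L:telescope}, we obtain
\[
I\le2\kappa R_0+\sum_R2\kappa R\,\PP(u(0)>2\kappa R)\le2\kappa R_0+\frac{4\kappa}{\delta}I+\frac{20}{\eta}\rho(h).
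\]
As $4\kappa/\delta=1/2$ and $I<\infty$, the lemma follows.
\end{proof}

\subsection{Gaussian averages}

\begin{proof}[Proof of Theorem~\ref{T:gauss}]
Suppose first that $h\in\cP(\alpha,\epsilon)$. Let $y_*$ be the least $y\in\{1,2,4,\dots\}$ such that
\begin{equation}\label{E:height}
u(t+iNy)\le y^2+t^2/(4N^2)\qquad(t\in\RR).
\end{equation}
It exists because $u$ is bounded. If \eqref{E:height} fails at $t$, and $j$ is an integer nearest to $t/(Ny)$, then Harnack's inequality gives $u(jNy+iNy)>c(1+j^2)y^2$. By stationarity and Lemmas~\ref{L:telescope} and~\ref{L:sampling},
\begin{equation}\label{E:ystar}
\begin{aligned}
\EE y_*^2&\le1+4\sum_{j\in\ZZ}\sum_yy^2\,\PP\bigl(u(iNy)>c(1+j^2)y^2\bigr)\\
&\le1+\sum_{j\in\ZZ}\frac{CI}{1+j^2}\le C(1+\rho(h)).
\end{aligned}
\end{equation}

Put $Y:=Ny_*$. By the residue theorem,
\[
A_Nh(z)=c_N\int\frac{e^{-(w+x)^2/N^2}H(w)}{e^{2\pi i(w+x)}-1}\,dw,
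\]
where the integral is over the boundary of the strip $|\Im w|\le Y$. By \eqref{E:major},
\[
|H(t+iY)|\le e^{u(t+iY)}\quad\text{and}\quad|H(t-iY)|\le e^{2\pi Y+u(t+iY)}.
\]
The denominator has modulus at least $1/2$ on the upper line, and at least $e^{2\pi Y}/2$ on the lower one. Using \eqref{E:height} and $(t+x)^2\ge t^2/2-1$, we get
\[
|A_Nh(z)|\le Cc_N\int_\RR e^{2y_*^2-t^2/(4N^2)}\,dt\le Ce^{2y_*^2}.
\]
With \eqref{E:ystar}, this proves that $\rho(A_Nh)\le C(1+\rho(h))$. Also, \eqref{E:major} gives $\log|H(t)|\le\pi Ny_*+y_*^2+t^2/(4N^2)$ on $\RR$. Thus $A_N|h|(z)\le Ce^{\pi Ny_*+y_*^2}$, and so
\begin{equation}\label{E:crude}
\rho(A_N|h|)\le CN(1+\rho(h)).
\end{equation}

Now let $h\in\cZ(\alpha,\epsilon)$, and choose $h_j\in\cP(\alpha,\epsilon)$ tending to $h$ in $\cL$ and almost everywhere. Fatou's lemma extends \eqref{E:crude} to $\cZ(\alpha,\epsilon)$. It follows that $\limsup_j\rho(\Lambda A_N|h-h_j|)\le CN$ for every $\Lambda>0$, so $A_Nh_j\to A_Nh$ in measure. Another application of Fatou's lemma finishes the proof.
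\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}\,{\normalfont(A)}]
Let $S$ be the set \eqref{E:rot}. Let $f\in H^2$ have spectrum in $S$, let $g\in N^+$ have spectrum disjoint from $S$, and suppose that $\overline fg=U+F$, where $U\in L^1$ and $F\in N_0^+$. By Theorem~\ref{T:equiv}, we must show that $\mu:=\int U$ is zero.

Average over the rotations by $q$-th roots of unity, and rename $U$ and $F$. This leaves $\mu$ unchanged and gives $\sum_r\overline{f_r}g_r=U+F$, where $f_r,g_r$ are the parts of $f,g$ with exponents congruent to $r$ modulo $q$.

Choose $\epsilon\le1/2$ so that all the arcs making up the sets $I_r$ have length at least $2\epsilon$. For each $m\in\supp\hat{f_r}$, at least one of the arcs $(m\alpha-\epsilon,m\alpha)$ and $(m\alpha,m\alpha+\epsilon)$ lies in $I_r$. That arc contains no point $n\alpha$ with $n\in\supp\hat{g_r}$. So either $z^{n-m}\in\cP(\alpha,\epsilon)$ for all such $n$, or $z^{n-m}\in\cP(-\alpha,\epsilon)$ for all such $n$. Split each $f_r$ into two $H^2$-functions accordingly. Approximating by polynomials, we find that
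\[
U+F=h_++h_-,\qquad h_\pm\in\cZ(\pm\alpha,\epsilon).
\]

The operator $A_N$ is the same for $\alpha$ and $-\alpha$. By Theorem~\ref{T:gauss}, we have $A_N|F|\in\cL$. By dominated convergence, the series defining $A_NF$ converges in $\cL$, and therefore $A_NF\in N_0^+$.

Given $\Lambda>0$, choose $p_\pm\in\cP(\pm\alpha,\epsilon)$ with $\rho(\Lambda(h_\pm-p_\pm))\le1$. Then $U_0:=U-p_+-p_--\mu$ has mean zero, and
\[
\mu+A_NF=A_N(h_+-p_+)+A_N(h_--p_-)-A_NU_0.
\]
The $A_N$ are contractions of $L^1$, and $A_Nz^n\to0$ for $n\ne0$, so $\|A_NU_0\|_1\to0$. By \eqref{E:submean} and Theorem~\ref{T:gauss},
\[
\log(1+\Lambda|\mu|)\le\limsup_{N\to\infty}\rho\bigl(\Lambda(\mu+A_NF)\bigr)\le4C.
\]
Since $C$ does not depend on $\Lambda$, we conclude that $\mu=0$.
\end{proof}

\section{Construction of pathological functions}\label{S:construct}

\subsection{A general scheme}
All our counterexamples come from one lemma.

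\begin{lemma}\label{L:scheme}
Let $p_1,p_2,\dots$ be trigonometric polynomials, and let $0=m_0<m_1<\cdots$ be integers. Suppose that
\begin{enumerate}[\normalfont(a)]
\item $m_k\in S$ and $m_k+\supp\hat{p_k}\subset(m_{k-1},\infty)\setminus S$ for all $k\ge1$;
\item $\|p_k\|_1=O(2^k)$ and $\sum_k\rho(2^{k^2}p_k)<\infty$;
\item $\sum_kp_k\in U+N_0^+$ for some $U\in L^1$ with $\int U\ne0$.
\end{enumerate}
Then $S$ is pathological.
\end{lemma}

\begin{proof}
Put $f:=\sum_{k\ge1}2^{-k^2}z^{m_k}$ and $g:=\sum_{k\ge1}g_k$, where $g_k:=2^{k^2}z^{m_k}p_k$. By (a) and (b), the function $g$ belongs to $N^+$ and its spectrum misses $S$. We have $\overline fg_k=p_k+g_k'+g_k''$, where
\[
g_k':=g_k\sum_{1\le j<k}2^{-j^2}\overline z^{m_j},\qquad g_k'':=g_k\sum_{j>k}2^{-j^2}\overline z^{m_j}.
\]
By (a), $g_k'\in N_0^+$ and $\int g_k''=0$. Moreover $|g_k'|\le|g_k|$ and $\|g_k''\|_1\le4^{-k}\|p_k\|_1$. So $\sum g_k'$ converges in $N_0^+$ and $\sum g_k''$ converges in $L^1$. Thus Theorem~\ref{T:equiv}\,(iii) holds, with $U+\sum g_k''$ in place of $U$.
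\end{proof}

Call a trigonometric polynomial $p$ \emph{insertable} if $(m+\supp\hat p)\cap S=\emptyset$ for infinitely many $m\in S$. When every $p_k$ is insertable, the $m_k$ can be chosen inductively to satisfy (a).

To verify (b), we shall use the estimate
\begin{equation}\label{E:spike}
\rho\Bigl(e^\Lambda\Bigl|\frac{1+z^d}{2}\Bigr|^L\Bigr)\le C\Lambda^{3/2}L^{-1/2}\qquad(\Lambda,L\ge1,\ d\in\ZZ\setminus\{0\}).
\end{equation}
It follows from $\cos(t/2)\le e^{-t^2/8}$ for $|t|\le\pi$, which bounds the left-hand side by $L^{-1/2}\int_\RR\log(1+e^{\Lambda-s^2/8})\,ds$.

\begin{proof}[Proof of Theorem~\ref{T:main}\,{\normalfont(C)}]
Suppose that $S$ meets a progression of difference $d$ in an infinite set with unbounded gaps. Then the polynomials
\[
p_k:=\frac{\overline z^d}{2}\sum_{j=2^{k-1}-1}^{2^k-2}\Bigl(\frac{1+\overline z^d}{2}\Bigr)^j\qquad(k\ge1)
\]
are insertable, since their frequencies are negative multiples of $d$. They satisfy (b), by \eqref{E:spike}. Finally, $\sum_kp_k=1/(z^d-1)\in-1+N_0^+$. So $S$ is pathological.
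\end{proof}

\subsection{Riesz products}

\begin{lemma}\label{L:Riesz}
There is a sequence of integers $D_j\ge2$ with the following property. Given positive integers $d_1,d_2,\dots$, write
\[
Q_0:=\{0\},\qquad Q_k:=\Bigl\{\sum_{j\le k}i_jd_j:i_j\in\ZZ,\ |i_j|\le D_j\Bigr\}.
\]
Suppose that $m_0=0$ and that, for all $k\ge1$,
\begin{equation}\label{E:pattern}
d_k>\max Q_{k-1},\qquad m_k\in S,\qquad m_k-d_k+Q_{k-1}\subset(m_{k-1},\infty)\setminus S.
\end{equation}
Then $S$ is pathological.
\end{lemma}

\begin{proof}
Fix real polynomials $\chi_k:[0,2^k]\to[0,1]$ such that $\chi_k\le2^{-k^2-2k}$ on $[0,k^{-2}]$ and $\chi_k\ge1-k^{-2}$ on $[2k^{-2},2^k]$. In indeterminates $x_1,x_2,\dots$, put
\[
R_k':=\prod_{j<k/2}(1+x_j),\qquad R_k'':=\prod_{k/2\le j<k}(1+x_j),\qquad R_k:=R_k'R_k''.
\]
For $k>2j$, the polynomial $R_k\chi_k(R_k'')$ has degree at most one in $x_j$. So we can choose $D_j\ge2$ bounding its degree in $x_j$ for all $k$.

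Now assume \eqref{E:pattern}, substitute $x_j:=\Re z^{d_j}$, and set
\[
p_k:=\tfrac12\overline z^{d_k}R_k\chi_k(R_k'').
\]
Then $\supp\hat{p_k}\subset Q_{k-1}-d_k$. Hence (a) holds, and $\overline{p_k}\in N_0^+$.

Since $d_k>2(d_1+\dots+d_{k-1})$, the integral of a product of polynomials of degree at most two in distinct $x_j$ is the product of their integrals. Thus $\int R_k=\int R_k'=1$. From $\sqrt{1+x}\le1+x/2-x^2/16$ on $[-1,1]$, we also get
\[
\int\sqrt{R_k}\le(31/32)^{k-1},\qquad\int\sqrt{R_k''}\le(31/32)^{\lfloor k/2\rfloor}.
\]
So $R_k\to0$ in $\cL$, and the set $\{R_k''>k^{-2}\}$ has measure at most $k(31/32)^{\lfloor k/2\rfloor}$. We have $|p_k|\le2^k$ on this set and $|p_k|\le2^{-k^2-k}$ off it. This proves (b).

Lastly, consider
\[
r_k:=R_{k+1}-R_k-p_k-\overline{p_k}=x_kR_k\bigl(1-\chi_k(R_k'')\bigr).
\]
It has mean zero, because $d_k>\max Q_{k-1}$. Also $|r_k|\le k^{-2}(2R_k'+R_k)$, so $\|r_k\|_1\le3k^{-2}$. As $\sum p_k=-1-\sum r_k-\sum\overline{p_k}$, condition (c) holds too.
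\end{proof}

\section{Almost periodicity}\label{S:ap}

Let $\BB$ be the Bohr compactification of $\ZZ$, with Haar measure $\lambda$. We regard $\ZZ$ as a subgroup of $\BB$; every half-line of integers is dense in $\BB$. The characters of $\BB$ are the extensions $e_\theta$ of the maps $n\mapsto e^{2\pi in\theta}$, for $\theta\in\RR/\ZZ$.

Given $S\subset\ZZ^+$, let $X$ be the set of cluster points, as $n\to+\infty$, of
\[
\omega_n:=\bigl((1_S(n+j))_{j\in\ZZ},\,n\bigr)\in\{0,1\}^\ZZ\times\BB.
\]
It is compact, and $T((y_j),\xi):=((y_{j+1}),\xi+1)$ is a homeomorphism of $X$. Define
\[
\pi(y,\xi):=\xi,\qquad A:=\{(y,\xi)\in X:y_0=1\},\qquad\Omega:=\pi(A).
\]
Then $A$ is clopen in $X$ and $\Omega$ is compact. By an \emph{invariant measure} we mean a $T$-invariant Radon probability measure on $X$. Such measures exist, and $\pi$ maps each of them to $\lambda$.

We need two results from ergodic theory, valid for any invariant measure~$\nu$.
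\begin{itemize}
\item If $w\in L^2(\nu)$ is orthogonal to all eigenfunctions of $T$, and $B$ is measurable, then $\int_Bw\circ T^d\,d\nu\to0$ as $d\to\infty$ outside a set of density zero (Koopman--von Neumann; see \cite{Fu81}).
\item If $\nu(B)>0$ and $D\ge1$, then $\nu(\bigcap_{|i|\le D}T^{-id}B)>0$ for all $d$ in a set of positive lower density (Furstenberg \cite{Fu77}).
\end{itemize}

\begin{proposition}\label{P:ap}
If $S$ is a set of synthesis, then $1_A=1_\Omega\circ\pi$ almost everywhere with respect to every invariant measure $\nu$.
\end{proposition}

\begin{proof}
Since $A\subset\pi^{-1}(\Omega)$, the assertion is that $\nu(A)=\lambda(\Omega)$. Suppose that this fails. The map $\nu\mapsto\nu(A)$ is affine and continuous, so by the Krein--Milman theorem it fails for some ergodic $\nu$.

The eigenvalues of an ergodic system are simple, and each point of $\TT$ is the eigenvalue of some $e_\theta\circ\pi$. So the eigenfunctions span exactly $L^2(\lambda)\circ\pi$. Write
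\[
1_A=v\circ\pi+w,
\]
where $v\circ\pi\ge0$ is the conditional expectation and $w$ is orthogonal to all eigenfunctions. Put
\[
B_0:=\begin{cases}\{v\circ\pi>0\}\setminus A,&w\ne0,\\ \pi^{-1}(\Omega)\setminus A,&w=0.\end{cases}
\]
Then $\nu(B_0)>0$. In the second case this is our assumption. In the first, if $B_0$ were null, then $A$ would agree a.e.\ with $\{v\circ\pi>0\}$, forcing $w=0$.

We construct $d_k,m_k$ satisfying \eqref{E:pattern}, in such a way that the sets
\[
B_k:=\bigcap_{|i|\le D_k}T^{-id_k}B_{k-1}
\]
have positive measure. By Lemma~\ref{L:Riesz}, this will be a contradiction. Suppose that $B:=B_{k-1}$ has been constructed. Note that $B\subset B_0$, and that each $(y,\xi)\in B$ has $y_j=0$ for all $j\in Q_{k-1}$.

\emph{Case 1: $w\ne0$.} The function $\psi(\xi):=\int_Bv(\pi(\cdot)+\xi)\,d\nu$ is continuous on $\BB$, and $\psi(0)>0$. Choose a neighbourhood $V$ of $0$ with $\psi>\psi(0)/2$ on $V-V$. For some translate $V'$ of $V$, the set $B':=B\cap\pi^{-1}(V')$ has positive measure. By Furstenberg's theorem, $\nu(\bigcap_{|i|\le D_k}T^{-id}B')>0$ for a set of $d$ of positive lower density, and all these $d$ lie in $V-V$. Since
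\[
\nu(B\cap T^{-d}A)=\psi(d)+\int_Bw\circ T^d\,d\nu,
\]
we can choose $d_k>\max Q_{k-1}$ among them with $B\cap T^{-d_k}A\ne\emptyset$. A point of this set is a cluster point of $(\omega_n)$. So there are arbitrarily large $n$ with $(n+Q_{k-1})\cap S=\emptyset$ and $n+d_k\in S$. Take $m_k:=n+d_k$ for such an $n$, sufficiently large.

\emph{Case 2: $w=0$.} Now $B$ agrees a.e.\ with a set $\pi^{-1}(E)$. By continuity of translation in $L^1(\lambda)$, we have $\lambda(\bigcap_{|i|\le D_k}(E-id))>0$ for all $d$ in a neighbourhood $V$ of $0$ in $\BB$. Pick $(y,\xi)\in B$ and a neighbourhood $W$ of $\xi$ with $W-W\subset V$. There is an integer $n\in W$ with $n+Q_{k-1}\subset(m_{k-1},\infty)\setminus S$. Since $\xi\in\Omega$, there is also $m_k\in S\cap W$ with $m_k>n+\max Q_{k-1}$. Take $d_k:=m_k-n$.
\end{proof}

\section{Exclusion of a second rotation}\label{S:rank}

Throughout this section, $S$ is a set of synthesis. Let $K$ be the support of the restriction of $\lambda$ to $\Omega$. Thus $K$ is compact, $1_K=1_\Omega$ a.e., and non-empty relatively open subsets of $K$ have positive measure.

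\begin{lemma}\label{L:insert}
Let $p$ be a trigonometric polynomial. If $(\xi+\supp\hat p)\cap K=\emptyset$ for some $\xi\in K$, then $p$ is insertable.
\end{lemma}

\begin{proof}
The set of such $\xi$ is relatively open in $K$, so it has positive measure. By Proposition~\ref{P:ap}, some point of $X$ has $y_0=1$ and $y_j=0$ for all $j\in\supp\hat p$. The same is then true of infinitely many $\omega_m$.
\end{proof}

\begin{proposition}\label{P:rank}
There is an irrational $\alpha$ such that $\int_K\overline{e_\theta}\,d\lambda=0$ whenever $\theta\notin\QQ+\QQ\alpha$.
\end{proposition}

\begin{proof}
Suppose not. Then $1_K$ has non-zero Fourier coefficients at two elements $\theta_1,\theta_2\in\RR/\ZZ$ that are independent over $\ZZ$. As $\RR^2$ is divisible, there is a group homomorphism $\ell:\RR/\ZZ\to\RR^2$ taking them to the standard basis vectors. By duality, the formula
\[
e_\theta(\gamma(t)):=e^{2\pi i\,t\cdot\ell(\theta)}
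\]
defines a continuous homomorphism $\gamma:\RR^2\to\BB$.

\emph{Step 1: three normals.} Call a unit vector $n\in\RR^2$ a \emph{normal} if there are $\xi\in K$ and $r>0$ such that
\begin{equation}\label{E:normal}
\xi+\gamma(t)\notin K\quad\text{whenever}\quad|t|^2<r\,t\cdot n.
\end{equation}
We claim that, for every unit vector $\tau$, there is a normal $n$ with $n\cdot\tau>0$.

If $K+\gamma(s\tau)\subset K$, then these two sets agree a.e., and so $e_{\theta_j}(\gamma(s\tau))=1$ for $j=1,2$. This cannot hold for all $s>0$. Hence there are $\zeta\in K$ and $s_0>0$ such that the closed set $\Gamma:=\{t:\zeta+\gamma(t)\in K\}$ contains $0$ but not $s_0\tau$. The Lipschitz function $\delta(s):=\operatorname{dist}(s\tau,\Gamma)$ therefore has a positive derivative at some $s$, and necessarily $\delta(s)>0$.

Let $t_0\in\Gamma$ be a point nearest to $s\tau$, and put $n:=(s\tau-t_0)/\delta(s)$. Then \eqref{E:normal} holds with $\xi=\zeta+\gamma(t_0)$ and $r=2\delta(s)$. The function $s'\mapsto|s'\tau-t_0|$ majorizes $\delta$, with equality at $s$, so $n\cdot\tau=\delta'(s)>0$. This proves the claim.

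We can thus fix a normal $n_0$, a unit vector $\tau\perp n_0$, and normals $n_\pm$ with $\pm\tau\cdot n_\pm>0$. Let $\xi_0,\xi_\pm\in K$ be the corresponding points.

\emph{Step 2: choice of frequencies.} Put
\[
v_k:=\begin{cases}2^{-5k}\tau,&k\text{ odd},\\2^{-7k}n_0,&k\text{ even}.\end{cases}
\]
Given $k$, write $\{k,k+1\}=\{o,e\}$ with $o$ odd and $e$ even, and set $L:=2^k$. Consider $t=iv_o+jv_e$, where $i,j$ are integers with $|i|\le2^o$ and $|j|\le2^e$. With positive constants independent of $k$, we have $|t|^2\le CL^{-8}$ and
\[
t\cdot n_\pm\ge cL^{-5}-CL^{-6}\quad\text{if }\pm i\ge1,\qquad t\cdot n_0\ge cL^{-7}\quad\text{if }j\ge1.
\]
So there is $k_0$ such that, for all $k\ge k_0$ and all such $i,j$, the elements $d_k:=\gamma(v_k)$ satisfy
\begin{equation}\label{E:avoid}
\begin{aligned}
\xi_\pm+id_o+jd_e&\notin K&&\text{if }\pm i\ge1,\\
\xi_0+id_o+jd_e&\notin K&&\text{if }j\ge1.
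\end{aligned}
\end{equation}
These conditions are open, and each $d_k$ occurs in only finitely many of them. Hence there are neighbourhoods $W_k$ of $\gamma(v_k)$ such that \eqref{E:avoid} holds for every choice of $d_k\in W_k$. We now take the $d_k$ to be integers. First choose them positive for odd $k$. Then choose them negative for even $k$, with
\begin{equation}\label{E:order}
d_e<-2^od_o\qquad(|o-e|=1).
\end{equation}

\emph{Step 3: a telescoping series.} With $L=2^k$, write
\[
\binom{2L}{L}^{-1}|1+z|^{2L}=1+q_k(z)+\overline{q_k(z)}\qquad(z\in\TT),
\]
where $q_k$ has spectrum in $[1,L]$. The left-hand side has integral $1$ and is at most $(2L+1)|(1+z)/2|^{2L}$. Also $|q_k|\le L$. Put $J_k:=q_k(z^{d_k})$ and $E_k:=1+J_k+\overline{J_k}$. Then
\begin{equation}\label{E:four}
\pm(E_k-E_{k+1})=E_o-E_e=E_eJ_o+E_e\overline{J_o}-E_oJ_e-E_o\overline{J_e}.
\end{equation}
The frequencies of the four terms on the right have the form $id_o+jd_e$, with $i\ge1$, $i\le-1$, $j\ge1$ and $j\le-1$ respectively. By \eqref{E:avoid} and Lemma~\ref{L:insert}, the first three terms are insertable. By \eqref{E:order}, the fourth belongs to $N_0^+$.

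Each of the four terms $p$ satisfies $\|p\|_1\le2^{k+1}$ and, by \eqref{E:spike},
\[
\rho(2^{9k^2}p)=O(k^32^{-k/2}).
\]
Likewise $E_k\to0$ in $\cL$. For $k=k_0,k_0+1,\dots$, list the first three terms, with the signs that they carry in $E_k-E_{k+1}$, as $p_1,p_2,\dots$. A term from stage $k$ has index between $k-k_0$ and $3k$, so condition (b) of Lemma~\ref{L:scheme} holds. Summing over $k$, we obtain $\sum_lp_l\in E_{k_0}+N_0^+$, and $\int E_{k_0}=1$. By Lemma~\ref{L:scheme}, the set $S$ is pathological, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}\,{\normalfont(B)}]
By Proposition~\ref{P:rank}, there is a real trigonometric polynomial $P$ on $\BB$, with frequencies in $(\ZZ+\ZZ\alpha)/q$ for some $q$, such that $\|P-1_K\|_{L^1(\lambda)}<\epsilon/2$. On the residue class $r$ modulo $q$, we have $P(n)=P_r(n\alpha/q)$, where $P_r$ is a real trigonometric polynomial on $\RR/\ZZ$. Therefore
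\[
S':=\{n\in\ZZ^+:P(n)>1/2\}
\]
is a rotation set, and $1_{S\triangle S'}\le2|1_S-P|$ on $\ZZ^+$.

Consider the averages of the point masses at $\omega_n$ over intervals of $\ZZ^+$ whose lengths tend to infinity. Every weak* cluster point of these averages is an invariant measure on $X$. Hence, by Proposition~\ref{P:ap},
\[
d^*(S\triangle S')\le2\sup_\nu\int_X|1_A-P\circ\pi|\,d\nu=2\|1_K-P\|_{L^1(\lambda)}<\epsilon.
\]
The same argument shows that $c_S(\theta)=\int_K\overline{e_\theta}\,d\lambda$ for all $\theta$. Proposition~\ref{P:rank} and Parseval's formula now give the properties of $c_S$ used in Corollary~\ref{C:examples}.
\end{proof}

\section{Concluding remarks}\label{S:remarks}

\subsection{Changes of density zero}
Such changes can either destroy or preserve synthesis. The set $2\ZZ^+\cup\{3^k:k\ge0\}$ is pathological, by part (C), although $2\ZZ^+$ is not. On the other hand, $\ZZ^+\setminus\{2^k:k\ge0\}$ is a set of synthesis that is not a rotation set. Indeed, a lacunary series with finite radial limits almost everywhere belongs to $H^2$ \cite[Chapter~V]{Zy59}. For this set, Theorem~\ref{T:equiv}\,(iii) would therefore give $g\in H^2$ and $\overline fg-U\in zH^1$, whence $\int U=\int\overline fg=0$. We do not have a combinatorial criterion that accounts for all such changes.

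\subsection{Bounded monomials}
The monomials are bounded in $\cH(b)$ if and only if $\phi\in H^2$ \cite{Sa86}. In that case \eqref{E:plus} and Paley's inequality for $H^1$ give $\|p^+\|_2\le C\|\phi\|_2\|p\|_2$ for polynomials $p$ with spectrum in $\{2^k:k\ge0\}$. So every function in $\cH(b)$ with this spectrum has a norm-convergent Taylor series, and (C) fails within this smaller class of spaces. Part (A) of course remains true there. Whether (B) does is left open.

\end{document}
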